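# The Exact Stability Limit Of The hcp Structure Under High Pressure And The Axial Ratio Of Barium

Claude

*Autonomous unpublished manuscript*

# Abstract

The fall of $c/a$ in hcp barium under pressure has been explained as an instability of the twelve nearest neighbours, setting in when $\Phi''+3\Phi'/a$ turns negative for the pair potential $\Phi$. That criterion tests a single deformation. Here the model is solved against all small displacements, for every $c/a\ge\sqrt2$ and every stacking of close-packed layers. One inequality on the force constants is necessary and sufficient for all phonons to be stable. At the ideal ratio it reads $\Phi''+7\Phi'/a\ge0$, and the mode that fails is a shear of the basal plane. An exact identity, valid for potentials of any finite range, shows what the outer shells must supply for the $c/a$ mode to fail first. With twelve neighbours it never does, and a smooth repulsion allows no stable non-ideal structure. We obtain a lower bound on the additional axial stress required in phases *II* and *V*, and give a model that is provably stable down to $c/a=1.50$.

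# I. INTRODUCTION

Compression moves the valence electrons of the heavy alkaline-earth metals from $s$ into $d$ states, and produces structures that are hard to reconcile with the packing of spheres. Total energy calculations reproduce many of them. Their interpretation usually rests on a simpler picture, in which the atoms are rearranged at constant volume under a pair potential [1,2].

Barium is a good test of this picture. Takemura [3] found two hcp phases: *(a)* phase *II* (5.5–12.6 GPa), in which $c/a$ falls rapidly to about 1.50, and *(b)* phase *V* (45–90 GPa), in which it stays near 1.575. The ideal value is $\gamma_0=\sqrt{8/3}\approx1.633$.

Zeng, Jepsen and Heine [4] showed by full-potential calculations that the $d$ orbitals are responsible for the low ratio. To interpret this they expanded the pair energy of the twelve nearest neighbours in $c/a$, and obtained the stability condition

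$$\Phi''(a)+3\Phi'(a)/a>0. \tag{1}$$

They identified phase *II* with the failure of Eq. (1) and phase *V* with its recovery. Reed and Ackland [5] later found that the two phases lie on one continuous branch, and retained the explanation by a splitting of the first shell. Further first-principles studies have reproduced the measured ratios [6,7]. One of them also predicts a nine-layer stacking for barium [7].

In this paper we replace Eq. (1) by the necessary and sufficient condition for stability against *all* small displacements. The condition covers non-ideal ratios and arbitrary stackings, and it changes the interpretation of the data. The instability of Eq. (1) is never reached, because a shear instability comes first. The low $c/a$ has to be sustained by an axial stress from outside the first shell, which we bound from below.

The stability of lattices with central forces was first studied systematically by Born [8]. The combination $\Phi''+7\Phi'/a$ is familiar as a shear constant of the fcc lattice, and Power [9] related long-wave to short-wave stability for that lattice. Hexagonal lattices with short-range forces were examined by Born [10] and by Nabarro and Varley [11], and the idea of an anisotropic electronic stress behind a non-ideal ratio is of the same period. In general, elastic stability does not guarantee phonon stability [12], and the phonons of close packings are computed one potential and one stacking at a time [13]. We know of no earlier exact criterion covering all wavelengths, axial ratios and stackings. Our method adds to the energy of each cell terms that cancel in the sum over cells, a device used for a planar spring lattice by Friesecke and Theil [14].

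Section II describes the model and derives three sum rules. The stability criterion is proved in Sec. III and applied to $c/a$ in Sec. IV. Section V contains the conclusions.

# II. DETAILS OF THE MODEL AND METHOD

In this section we write the harmonic energy in a form whose sign can be determined.

As in Ref. [4], the energy is a function of the volume $V$ plus a sum of pair terms $\Phi(R,V)$. For a bond of length $R$ define

$$t=-\frac{\Phi'}{R},\qquad K=\frac{1}{R^2}\Big(\Phi''-\frac{\Phi'}{R}\Big)=-2\frac{dt}{d(R^2)}. \tag{2}$$

A repulsive bond has $t>0$. Let $\delta\mathbf u$ be the relative displacement of the ends of a bond. Twice the second-order energy at fixed volume is

$$H=\sum_{\rm bonds}\big[K(\mathbf R\cdot\delta\mathbf u)^2-t\,|\delta\mathbf u|^2\big]. \tag{3}$$

We call the structure *stable* if $H\ge0$ for every displacement of finitely many atoms. For a periodic structure this means that all phonon frequencies are real.

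The structure consists of equally spaced triangular layers, each lying over hollows of the previous one, in any sequence. We take $a=1$ and write the layer spacing as $h=\gamma/2$, so that $\gamma=c/a$ for hcp. Each atom has six neighbours at distance $a$, six at $d$ and six at $b$, where

$$d^2=h^2+\tfrac13,\qquad b^2=1+d^2 .$$

The subscripts $a,d,b$ label these shells. The twelve-neighbour model has $K_b=t_b=0$. We abbreviate

$$T=3t_a+t_d+4t_b,\qquad t'=t_d+t_b,\qquad \tau=2h^2-\tfrac13=2d^2-1 .$$

Write a neighbour vector as $\mathbf R=(x,y,z)$, with $r^2=x^2+y^2$. Under the volume-conserving strain $a\to ae^{-\varepsilon/2}$, $c\to ce^{\varepsilon}$, the energy per atom obeys

$$-\frac{dE}{d\varepsilon}=\frac12\sum_{\mathbf R}t\,\big(z^2-\tfrac12r^2\big). \tag{4}$$

This vanishes in equilibrium under hydrostatic pressure. The three shells contribute to it the axial stress

$$\Delta=3h^2t'-\tfrac12T, \tag{5}$$

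which for twelve neighbours is $\frac32(\tau t_d-t_a)$.

*Division into octahedra.* The slab between two adjacent layers contains one octahedron per atom of a layer. Treat vectors in the basal plane as complex numbers, with $*$ for conjugation and a dot for the real scalar product. Put $\rho_k=e^{2\pi ik/3}/\sqrt3$ for $k=0,1,2$. Measured from the axis of an octahedron, its lower vertices are at $\rho_k$ and its upper vertices at $-\rho_k$. In slabs of the opposite stacking sense we first rotate the axes by $180^\circ$ about $z$.

Each $a$ or $d$ bond is an edge of two octahedra. Each $b$ bond is a diagonal of one. Hence $H=\sum H_{\rm oct}$, with edges given weight $\frac12$ and diagonals weight 1.

Let $U$ be the basal displacement and $w$ the vertical one. On the upper ($+$) and lower ($-$) triangles they can be written uniquely as

$$U=U_\pm+p_\pm\rho+q_\pm\rho^*,\qquad w=w_\pm+\eta_\pm\cdot\rho .$$

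Explicitly,

$$p_-=\sum_k\rho_k^*U(\rho_k),\qquad q_-=\sum_k\rho_kU(\rho_k),\qquad \eta_-=2\sum_k\rho_kw(\rho_k), \tag{6}$$

and $U_-,w_-$ are the means over the triangle. For the upper triangle $\rho_k$ is replaced by $-\rho_k$.

Define $p=\frac12(p_++p_-)$ and $\tilde p=\frac12(p_+-p_-)$, and likewise $q,\tilde q,\eta,\tilde\eta$. Also put

$$f={\rm Re}\,p,\quad \tilde p=g+i\omega,\quad S=U_+-U_-,\quad \zeta=w_+-w_-,\quad Z=S+h\eta,\quad \xi=q^*/\sqrt3 .$$

The basal edges are $n_k=i\sqrt3\rho_k$. On them $\mathbf R\cdot\delta\mathbf u={\rm Re}(p_\pm+q_\pm n_k^{*2})$.

The two edges with $\mathbf R=(\rho_k,h)$ have

$$\delta\mathbf u=(S+p\rho_k+q\rho_k^*,\ \zeta+\eta\cdot\rho_k)\pm(\tilde pn_k+\tilde qn_k^*,\ \tilde\eta\cdot n_k).$$

Since $\rho_k^{*2}=\rho_k/\sqrt3$, this gives

$$\mathbf R\cdot\delta\mathbf u=\tfrac13f+h\zeta+\rho_k\cdot(Z+\xi)\pm\big[-\omega/\sqrt3+n_k\cdot(h\tilde\eta-\tilde q^*/\sqrt3)\big].$$

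The diagonal $\mathbf R=(-2\rho_k,h)$ has

$$\delta\mathbf u=(S-2p\rho_k-2q\rho_k^*,\ \zeta-2\eta\cdot\rho_k),\qquad \mathbf R\cdot\delta\mathbf u=\tfrac43f+h\zeta-2\rho_k\cdot(Z-2\xi).$$

We sum over $k$ using $\sum\rho_k=\sum\rho_k^2=0$ and $\sum(\rho_k\cdot W)^2=\frac12|W|^2$ for any $W$. The result is

$$\begin{aligned}
H_{\rm oct}={}&K_a\big[3f^2+3g^2+\tfrac32|q|^2+\tfrac32|\tilde q|^2\big]\\
&+K_d\big[3(\tfrac13f+h\zeta)^2+\tfrac12|Z+\xi|^2+\omega^2+\tfrac32|h\tilde\eta-\tilde q^*/\sqrt3|^2\big]\\
&+K_b\big[3(\tfrac43f+h\zeta)^2+2|Z-2\xi|^2\big]\\
&-T\big(|p|^2+|q|^2+\tfrac12|\eta|^2\big)-3t'\big(|S|^2+\zeta^2\big)\\
&-3(t_a+t_d)\big(|\tilde p|^2+|\tilde q|^2+\tfrac12|\tilde\eta|^2\big).
\end{aligned} \tag{7}$$

*Sum rules.* A single term $H_{\rm oct}$ can be negative, for instance under a rotation. However, neighbouring octahedra share atoms. For any stacking, the sums over all octahedra satisfy

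$$\sum\big(|p|^2-|q|^2\big)=\sum\big(|\tilde p|^2-|\tilde q|^2\big), \tag{8}$$

$$\sum\omega^2\le\sum\big(f^2+|\tilde q|^2\big), \tag{9}$$

$$\sum S\cdot\eta=2\sum f\zeta . \tag{10}$$

To prove Eq. (8), fix a slab. Let $A(\boldsymbol\kappa)$ and $B(\boldsymbol\kappa)$ be the Fourier transforms of $U$ in its lower and upper layers, and put

$$\varphi=\sum_k\rho_k^*e^{i\boldsymbol\kappa\cdot\rho_k},\qquad \psi=\sum_k\rho_ke^{i\boldsymbol\kappa\cdot\rho_k}.$$

Then $\varphi(-\boldsymbol\kappa)=\psi(\boldsymbol\kappa)^*$. By Eq. (6), the transforms of $p_-,q_-,p_+,q_+$ are $\varphi A$, $\psi A$, $-\psi^*B$, $-\varphi^*B$. Parseval's theorem therefore gives

$$\sum p_+^*p_-=\sum q_+^*q_- . \tag{11}$$

The real part of this is Eq. (8).

For Eq. (9), expand the squares and cancel the cross terms by Eq. (11):

$$4\sum\big(f^2+|\tilde q|^2-\omega^2\big)=\sum\big({\rm Re}\,p_-^2+|q_-|^2\big)+\sum\big({\rm Re}\,p_+^2+|q_+|^2\big).$$

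Let $p'$ be the coefficient $p$ on the oppositely oriented triangles of the lower layer. Its transform is $-\psi^*A$. Hence $\sum|p'|^2=\sum|q_-|^2$. Also $\sum p'^2=\sum p_-^2$, since both are integrals of $\varphi\psi^*A(\boldsymbol\kappa)A(-\boldsymbol\kappa)$. The first sum on the right is thus $2\sum({\rm Re}\,p')^2\ge0$. The same argument applies to the second.

For Eq. (10), put $M_{\alpha\beta}=U_\alpha\cdot\eta_\beta$ and $N_{\alpha\beta}=2({\rm Re}\,p_\alpha)w_\beta$, with $\alpha,\beta=\pm$. Then

$$2(S\cdot\eta-2f\zeta)=(M-N)_{++}-(M-N)_{--}+(M+N)_{+-}-(M+N)_{-+}.$$

By Eq. (6),

$$(M+N)_{+-}=\tfrac23\sum_{j,k}(\rho_k-\rho_j)\cdot U(-\rho_j)\,w(\rho_k).$$

Each interlayer bond appears in two octahedra, with $j$ and $k$ exchanged, so this sums to zero over the slab. So does $(M+N)_{-+}$.

Each of $(M-N)_{++}$ and $(M-N)_{--}$ equals $\frac23\sum(\mathbf R'-\mathbf R)\cdot U(\mathbf R)\,w(\mathbf R')$, summed over ordered pairs of vertices of its triangle. The triangles of either orientation contain every bond of a layer exactly once. Thus each layer contributes equal and opposite amounts to the slabs above and below it, which proves Eq. (10).

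# III. STABILITY RESULTS FOR CLOSE-PACKED LAYERS

In this section we obtain the exact stability condition. Define

$$X=K_a-4t_a-2t_d,\qquad Y=K_d-6t_d .$$

**Result 1.** *(a) In the twelve-neighbour model let $\gamma\ge\sqrt2$, $t_d>0$ and $0\le t_a\le\tau t_d$. This includes hydrostatic equilibrium, $t_a=\tau t_d$. Every stacking is then stable if and only if*

$$X>0,\qquad Y>0,\qquad XY\ge4t_d^2 . \tag{12}$$

*The condition is necessary without the restrictions on $\gamma$ and $t_a$.*

*(b) Include the $b$ shell at $\gamma=\gamma_0$, where $K_a=K_d=K$ and $t_a=t_d=t$. Suppose $K\ge6t>0$, $K_b\ge0$ and $0\le t_b\le t/4$. Every stacking is then stable if and only if*

$$\Phi''(a)+7\Phi'(a)/a+4\big[\Phi''(b)+\Phi'(b)/b\big]\ge0 . \tag{13}$$

*A lower bound for $H$.* We make three changes to the sum of Eq. (7). We eliminate $-T|p|^2$ by Eq. (8). We add $6t'h(2f\zeta-S\cdot\eta)$, whose sum is zero. We subtract $\mu(f^2+|\tilde q|^2-\omega^2)$, where $\mu\ge0$ is at our disposal. This gives

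$$H\ge\sum\big[\mathcal S+\mathcal A+\mathcal G+\Delta|\eta|^2+C_gg^2+C_\omega\omega^2\big], \tag{14}$$

where

$$\begin{aligned}
\mathcal S&=(\tfrac32K_a-2T)|q|^2+\tfrac12K_d|Z+\xi|^2+2K_b|Z-2\xi|^2-3t'|Z|^2,\\
\mathcal A&=(3K_a-\mu)f^2+3K_d(\tfrac13f+h\zeta)^2+3K_b(\tfrac43f+h\zeta)^2-3t'\zeta^2+12t'hf\zeta,\\
\mathcal G&=\tfrac32\big[m|\tilde q|^2+K_d|h\tilde\eta-\tilde q^*/\sqrt3|^2-(t_a+t_d)|\tilde\eta|^2\big],
\end{aligned}$$

and

$$\begin{aligned}
m&=K_a-\tfrac23(3t_a+3t_d-T+\mu),\\
C_g&=3K_a-3t_a-3t_d-T,\\
C_\omega&=K_d-3t_a-3t_d-T+\mu .
\end{aligned}$$

By the Cauchy–Schwarz inequality, $\mathcal G\ge0$ whenever $m,K_d>0$ and

$$(t_a+t_d)\Big(\frac1{K_d}+\frac1{3m}\Big)\le h^2 . \tag{15}$$

*Necessity.* We show that stability always requires the shear form $\mathcal S$ to be non-negative. Give layer $j$ an integer label $\ell_j$, with $\ell_{j+1}-\ell_j=\pm1$ according to the stacking sense of the slab. Take the wave

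$$\mathbf u=\hat{\mathbf y}\,\Theta(\mathbf R/L)\sin\kappa(\alpha x+\beta\ell_j),\qquad\alpha\ne0, \tag{16}$$

where $\Theta$ is a smooth function of bounded support.

Put $G=\kappa\Theta\cos\kappa(\alpha x+\beta\ell_j)$. In the axes of its own slab, each octahedron has $p=q=i\alpha G/2$ and $S=i\beta G$, and its other variables vanish. The errors are $O(\kappa^2+1/L)$. Equation (7) then gives, for $L\to\infty$ followed by $\kappa\to0$,

$$H\Big/\sum G^2\ \longrightarrow\ \mathcal S(q=i\alpha/2,\ Z=i\beta).$$

Stability makes this limit non-negative for all $\alpha\ne0$, and by continuity for $\alpha=0$. Now $\mathcal S$ is the sum of one real quadratic form in the real parts of $(\xi,Z)$ and the same form in their imaginary parts. Hence $\mathcal S\ge0$ identically.

With twelve neighbours,

$$\mathcal S=\tfrac92X|\xi|^2+\tfrac12Y|Z+\xi|^2+6t_d\,\xi\cdot(Z+\xi). \tag{17}$$

This is non-negative exactly when Eq. (12) holds. In case (b),

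$$\mathcal S=\tfrac14(K+8K_b-8t')|Z-2\xi|^2+\tfrac14(K-4t')|Z+4\xi|^2 . \tag{18}$$

The second coefficient is positive. The condition on the first is Eq. (13), because $b^2=2$.

*Sufficiency in case (a).* Take $t_d=1$. Since $H$ increases with $K_a$ and $K_d$, it is enough to treat $XY=4$. Thus, for some $\sigma>0$,

$$K_a=4t_a+2+2\sigma,\qquad K_d=6+2/\sigma .$$

At fixed $\sigma$, $H$ is a linear function of $t_a$. We therefore need only the endpoints $t_a=0$ and $t_a=\tau$. At both, $\mathcal S\ge0$ and $\Delta\ge0$. Note that $h^2\ge\frac12$ and $\tau\ge\frac23$.

At $t_a=0$ choose $\mu=0$. Then

$$C_g=2+6\sigma,\qquad C_\omega=2+2/\sigma,\qquad m=2\sigma+\tfrac23 .$$

The left side of Eq. (15) is $(\sigma+1)/(6\sigma+2)\le\frac12\le h^2$.

At $t_a=\tau$ choose $\mu=6\tau-2>0$. Then

$$C_g=6\tau+2+6\sigma,\qquad C_\omega=2/\sigma,\qquad m=2+2\sigma .$$

The left side of Eq. (15) is

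$$(\tau+1)\Big(\frac{\sigma}{6\sigma+2}+\frac1{6\sigma+6}\Big)\le\frac{\tau+1}{4}=\frac{h^2}{2}+\frac16\le h^2 .$$

It remains to treat $\mathcal A$. With $v=\frac13f+h\zeta$,

$$\tfrac13\mathcal A=\frac2\sigma(v+\sigma f)^2+\big(4t_a+\tfrac23-\tfrac13\mu\big)f^2+6v^2-\zeta^2 .$$

The bracket multiplying $f^2$ is at least $\frac23$ at both endpoints. By the Cauchy–Schwarz inequality,

$$h^2\zeta^2=(v-\tfrac13f)^2\le\tfrac13\big(6v^2+\tfrac23f^2\big).$$

Hence $\mathcal A\ge0$. Every term in Eq. (14) is non-negative, and (a) is proved.

*Sufficiency in case (b).* Take $t=1$, so that $1\le t'\le\frac54$, $T=4t'$ and $\Delta=0$. Choose $\mu=4t'$. Then

$$C_g\ge7,\qquad C_\omega=K-6\ge0,\qquad m=K-4\ge2 .$$

Equation (15) holds because $2(\frac16+\frac16)=\frac23=h^2$. Lowering $K$ to 6 and $K_b$ to 0, we obtain

$$\tfrac13\mathcal A\ge\tfrac43(5-t')f^2+4(1+t')f\,h\zeta+\tfrac32(4-t')(h\zeta)^2 .$$

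The diagonal coefficients are positive. The determinant is $2(18-13t'-t'^2)$, which is positive for $t'\le\frac54$. This proves (b).

*Extensions.* Three extensions of (a) follow at once.

First, suppose $XY>4t_d^2$. Then Eq. (12) survives multiplying $t_a$ and $t_d$ by some $\theta>1$. Hence $H\ge(\theta-1)t_d\sum|\delta\mathbf u|^2$, summed over interlayer bonds, and no mode other than a translation has zero frequency.

Second, in hcp we may add the two neighbours at $\pm c$, with $K_c\ge0$ and $t_c\le0$. Their contribution to $H$ is non-negative. It is negligible for the wave of Eq. (16), since $\ell_{j+2}=\ell_j$. So Eq. (12) remains exact.

Third, we may add an embedding energy $\sum_iF(\varrho_i)$ with $F''\ge0$, where $\varrho_i$ is the sum of a function $\varrho(R)$ over the twelve neighbours. This covers the second-moment description of $d$ bonding [15]. It replaces $\Phi$ by $\Phi+2F'\varrho$ and adds $F''\sum(\delta\varrho_i)^2\ge0$ to $H$. By threefold symmetry, $\delta\varrho_i=O(\kappa^2+1/L)$ for the wave of Eq. (16). So Eq. (12) is again exact.

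# IV. BEHAVIOUR OF c/a IN PHASES *II* AND *V*

In this section we apply the criterion to the axial ratio of barium.

For twelve neighbours at the ideal ratio, Eq. (12) reduces to $K\ge8t$, that is,

$$\Phi''(a)+7\Phi'(a)/a\ge0 . \tag{19}$$

Equation (1) requires only $K>4t$. For $\Phi\propto e^{-R/\lambda}$, the condition $\lambda<a/3$ of Ref. [4] must therefore be replaced by $\lambda\le a/7$.

The fitted barium potential printed in Ref. [4] has $-R\Phi''/\Phi'\approx7.2$ at 3.9 Å and $\approx6.7$ at 3.8 Å. In that potential the ideal structure loses stability between these two spacings, well before the onset at 3.25 Å quoted there. (The printed fit gives about 4.7 at 3.25 Å, so we do not recover that onset.)

The Raman-active $E_{2g}$ mode provides a check. Its squared frequency is $2Y$ divided by the atomic mass, and $Y=-2t$ at the threshold of Eq. (1). This mode would thus have gone soft before the threshold was reached. Its measured pressure dependence is normal in both phases [16].

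We next ask whether a non-ideal ratio or more distant neighbours can reverse the order of the two instabilities. For hcp with any finite range of $\Phi$, the stiffness against a change of $c/a$ is

$$D_{\rm ax}=\frac{d^2E}{d\varepsilon^2}=\frac12\sum_{\mathbf R}\Big[K\big(z^2-\tfrac12r^2\big)^2-t\big(\tfrac12r^2+2z^2\big)\Big].$$

Centre the sum on an atom whose $d$ neighbours are at $(\rho_k,\pm h)$. Let $\chi=1$ on the other sublattice and $\chi=0$ on its own. For the wave of Eq. (16) with $\alpha=1$ and $\beta=\sqrt3h^2$, the ratio $H/\sum G^2$ tends to

$$D_{\rm sh}=\frac12\sum_{\mathbf R}(Ky^2-t)\big(x+\sqrt3h^2\chi\big)^2 .$$

The two sublattices contribute equally, by inversion symmetry. Stability requires $D_{\rm sh}\ge0$.

**Result 2.** *For hcp in hydrostatic equilibrium at any $c/a$,*

$$D_{\rm ax}=2D_{\rm sh}+9h^2\Big[-\frac{\Phi'(a)}{a}-\Phi''(b)\Big]+\frac12\sum_{\rm outer}\big(KW_K+tW_t\big). \tag{20}$$

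*The last sum is over neighbours outside the $a$, $d$ and $b$ shells, with*

$$W_K=\big(z^2-\tfrac12r^2\big)^2-2y^2\big(x+\sqrt3h^2\chi\big)^2,\qquad W_t=3h^2r^2-(1+6h^2)z^2+6h^4\chi .$$

To derive this, form $D_{\rm ax}-2D_{\rm sh}$. In the terms containing $t$, threefold symmetry replaces $(x+\sqrt3h^2\chi)^2$ by $\frac12r^2+3h^4\chi$. Now add $1-6h^2$ times the right side of Eq. (4), which is zero. The result is $\frac12\sum(KW_K+tW_t)$ over all neighbours. The inner shells contribute as follows:

| Shell | $\frac12\sum W_K$ | $\frac12\sum W_t$ |
|---|---|---|
| $a$ | $\frac34-\frac34=0$ | $9h^2$ |
| $d$ | $\frac34\tau^2-\frac34\tau^2=0$ | $0$ |
| $b$ | $3(d^2-1)^2-12d^4=-9h^2b^2$ | $9h^2$ |

Since $t_b-b^2K_b=-\Phi''(b)$, Eq. (20) follows.

The curvatures of the potential at $a$ and $d$ have cancelled from $D_{\rm ax}-2D_{\rm sh}$. No choice of them can make $c/a$ the soft coordinate. With twelve repulsive neighbours, every stable state has $D_{\rm ax}\ge9h^2t_a>0$.

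Positivity survives the addition of the $b$ shell for a wide class of repulsions. Suppose $-\Phi'(R)=\int e^{-sR}d\nu(s)$ with $\nu\ge0$, as for exponential, screened Coulomb and inverse-power potentials. Since $se^{-s(b-1)}\le1/[e(b-1)]$,

$$\Phi''(b)\le\frac{-\Phi'(a)}{e\,(b-1)} .$$

The bracket in Eq. (20) is therefore positive when $b>1+1/e$. This holds for all $c/a\ge1.47$, which covers both phases.

The observed ratios themselves impose a further restriction.

**Result 3.** *Let $t_d>0$ and $\gamma\ge\sqrt2$, and suppose $K(R)$ is non-increasing between $a$ and $d$. If Eq. (12) holds, the axial stress of the twelve neighbours satisfies*

$$\Delta>\frac32\,t_d\,\frac{(1-d^2)(4d^2-3)}{3-2d^2}>0\quad(\gamma<\gamma_0),\qquad \Delta<-\frac32(d^2-1)\,t_d<0\quad(\gamma>\gamma_0). \tag{21}$$

*In particular, the twelve-neighbour model has no stable hydrostatic equilibrium with $\gamma\ne\gamma_0$.*

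The hypothesis on $K$ holds whenever $\Phi'\le0$, $\Phi''\ge0$ and $\Phi'''\le0$ on this short interval.

For the proof, Eq. (2) gives $t_d-t_a=\frac12\int_{d^2}^1K\,d(R^2)$. If $d<1$, monotonicity and $X>0$ give

$$t_d-t_a\ge\tfrac12(1-d^2)K_a>(1-d^2)(2t_a+t_d),$$

so that $t_a<d^2t_d/(3-2d^2)$. If $d>1$, monotonicity and $Y>0$ give

$$t_a-t_d\ge\tfrac12(d^2-1)K_d>3(d^2-1)t_d .$$

Substituting these bounds into $\Delta=\frac32[(2d^2-1)t_d-t_a]$ proves Eq. (21).

Only a very sharply structured potential escapes this conclusion. A non-ideal equilibrium with $\Delta=0$ forces the mean of $K$ over $R^2$ between the two bond lengths to be exactly $4t_d$. Stability requires $K_d>6t_d$ and $K_a>(4\tau+2)t_d$. For phase *V*, $K$ would have to dip by more than a quarter and recover, between two lengths that differ by 2.4%.

Equation (21) also gives a minimum size for the missing force, provided the interactions that supply it leave Eq. (12) in force. They must cancel more than 2.7% of the axial pressure term $3h^2t_d$ of the first shell at $c/a=1.575$, and more than 4.4% at $c/a=1.50$. Such a stress is needed in phase *V* as well as in phase *II*.

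Finally, we show that an axial attraction is sufficient. Take $\Phi\propto R^{-7}$ across the first shell, and let the only other force be an attraction between the neighbours at $\pm c$, with $K_c\ge0$. Then $t_a=d^9t_d$, $K_a=9t_a$ and $K_d=9t_d/d^2$. Equation (4) becomes

$$-\frac{t_c}{t_d}=\frac{3}{2\gamma^2}\big(2d^2-1-d^9\big). \tag{22}$$

The right side increases monotonically from zero as $\gamma$ falls from $\gamma_0$ to 1.49. Thus $c/a$ follows the attraction continuously and reversibly, with no threshold. The force $|\Phi'(c)|$ is about 10% of $|\Phi'(d)|$ at $c/a=1.575$, and about 19% at $c/a=1.50$.

Throughout this range $0<t_a\le\tau t_d$, so Result 1 applies. The crystal is stable if and only if

$$(5d^9-2)(9/d^2-6)\ge4 . \tag{23}$$

The left side has derivative $315d^6-270d^8+36/d^3>0$ with respect to $d$. It equals 9 at $\gamma_0$, 7.0 at 1.575, 4.24 at 1.50 and 3.86 at 1.49. All phonons are therefore stable over the whole observed range. The axial stiffness is positive too, because the neighbours at $\pm c$ make a non-negative contribution to Eq. (20).

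Between 1.50 and 1.49 the model fails by basal shear. We chose the exponent for illustration, so the agreement with the end of phase *II* is not a prediction. It does show that a falling $c/a$ can itself bring the hcp structure to the limit of its stability.

# V. CONCLUSIONS

We have determined exactly when compressed close-packed layers with twelve-neighbour central forces are harmonically stable. The answer is Eq. (12), for all wavelengths, all stackings and all $c/a\ge\sqrt2$. It also holds with a convex embedding energy, and Eq. (13) extends it to second neighbours at the ideal ratio.

The nearest-neighbour instability proposed for phase *II* of barium is always preceded by a basal shear instability, and a smooth first-shell repulsion cannot sustain the ratio observed in either phase. An additional axial stress can do so while keeping every phonon stable.

These are statements about the interatomic-force model. They leave intact the first-principles finding [4,5] that $s$ to $d$ transfer lowers $c/a$, and we have not calculated the stress that this transfer produces. They show that the $d$ electrons must act through more distant neighbours or through angular forces, unless the first-shell potential has very fine structure. For pair forces, Eq. (20) states exactly what the outer shells would have to contribute to make $c/a$ the soft mode.

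# REFERENCES

[1] V. Heine and D. Weaire, Solid State Phys. **24**, 249 (1970).

[2] J. Hafner and V. Heine, J. Phys. F **13**, 2479 (1983).

[3] K. Takemura, Phys. Rev. B **50**, 16238 (1994).

[4] W.-S. Zeng, O. Jepsen and V. Heine, arXiv:cond-mat/9608123; W.-S. Zeng, V. Heine and O. Jepsen, J. Phys.: Condens. Matter **9**, 3489 (1997).

[5] S. K. Reed and G. J. Ackland, Phys. Rev. Lett. **84**, 5580 (2000).

[6] F. Jona and P. M. Marcus, Europhys. Lett. **74**, 83 (2006).

[7] J. A. Taillon, W. W. Tipton and R. G. Hennig, arXiv:1207.3320.

[8] M. Born, Proc. Cambridge Philos. Soc. **36**, 160 (1940).

[9] S. C. Power, Proc. Cambridge Philos. Soc. **38**, 62 (1942).

[10] M. Born, Proc. Cambridge Philos. Soc. **38**, 82 (1942).

[11] F. R. N. Nabarro and J. H. O. Varley, Proc. Cambridge Philos. Soc. **48**, 316 (1952).

[12] R. S. Elliott, N. Triantafyllidis and J. A. Shaw, J. Mech. Phys. Solids **54**, 161 (2006).

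[13] A. Robles-Navarro, S. Cooper, A. Travesset and P. Schwerdtfeger, arXiv:2611.07197.

[14] G. Friesecke and F. Theil, J. Nonlinear Sci. **12**, 445 (2002).

[15] M. W. Finnis and J. E. Sinclair, Philos. Mag. A **50**, 45 (1984).

[16] H. Olijnyk, S. Nakano and K. Takemura, APS Four Corners Section Meeting (2006), abstract B3.4.
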